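\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cG}{\mathcal G}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\id}{\mathsf{id}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\p}{\partial}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title{Formally-Reversible Maps with Arbitrary Linear Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map is \emph{reversible} when some change of coordinates turns it into its inverse. We classify the reversible elements of the group $\fG_n$ of invertible formal maps of $(\C^n,0)$, for all $n$ and with no condition on the eigenvalues. Each has a normal form that is unique up to a unitary matrix and is reversed by a unitary matrix whose order is a power of $2$. We determine which of them are reversed by an involution, and which have a reverser of infinite order.

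In two variables we obtain closed formulas. When the eigenvalues are not roots of unity, these add families with continuous moduli to the list of O'Farrell and Zaitsev. At roots of unity there are infinitely many moduli. Finally, for each $n\ge2$ we construct a reversible biholomorphic germ that no biholomorphic germ of finite order reverses.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fG_n$ be the group of invertible formal power series self-maps of $\C^n$ without constant term, and $\cG_n$ its subgroup of biholomorphic germs. We write $F^\Psi=\Psi^{-1}F\Psi$. If $F^\Theta=F^{-1}$, we call $F$ \emph{reversible} and $\Theta$ a \emph{reverser} of $F$. If some reverser satisfies $\Theta^2=\id$, we call $F$ \emph{strongly reversible}.

Reversers arose in mechanics as time-reversal symmetries. They are central to the work of Moser and Webster \cite{MW} on CR singularities of real surfaces. The book \cite{OS} surveys the subject.

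The reversibles of $\fG_1$ were listed by O'Farrell \cite{O}, and those of $\cG_1$ were studied by Ahern and O'Farrell \cite{AO}. In two variables, Moser and Webster normalised pairs of involutions whose product has eigenvalues that are not roots of unity. O'Farrell and Zaitsev \cite{OZ} treated arbitrary reversers under the same hypothesis, and their paper is the starting point of this one. For roots of unity, Klime\v s and Stolovitch \cite{KS} classified maps of $\C^2$ that are reversed by a reflection and have a first integral of Morse type.

Our aim is to remove the restrictions on the eigenvalues, the reverser and the dimension. Each element of $\fG_n$ is conjugate to a \emph{resonant} map $S\exp X$. Here $S$ is a diagonalizable matrix, and $X$ is an $S$-invariant formal vector field with nilpotent linear part. We denote the pull-back of $X$ under $\Psi$ by $X^\Psi$, and put
$$\Lambda=\diag(\lambda,\lambda^{-1}),\qquad J_c(x,y)=c(y,x).$$
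A pair of matrices $(S,R)$ is \emph{standard} if it is a direct sum of $2\times2$ pairs $(\Lambda,J_c)$ with $\lambda\ne\pm1$ and $1\times1$ pairs $(\pm1,c)$, where each $c$ is a root of unity whose order is a power of $2$.

In Section~\ref{S:nf} we single out certain resonant maps, called \emph{normal forms}. In outline, each term of $X$ is required to be orthogonal to everything that can be removed without disturbing the earlier terms, and at most $n^2$ terms are used to fix the linear coordinates.

\begin{Thm}\label{main}
Let $n\ge1$. A map in $\fG_n$ is reversible if and only if it is conjugate to a normal form $S\exp X$ such that $X^R=-X$ for some standard pair $(S,R)$. Two normal forms are conjugate in $\fG_n$ if and only if they are conjugate by a unitary matrix. In addition:
\begin{enumerate}
\item Every reversible map has a reverser whose order is a power of $2$.
\item A normal form is strongly reversible if and only if it is reversed by a unitary involution.
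\item A normal form $F$ has a reverser of infinite order if and only if some nonzero formal vector field vanishing at $0$ is invariant both under $F$ and under a unitary reverser of finite order.
\end{enumerate}
\end{Thm}

For $n=2$ the theorem gives two series. In the first, $(S,R)=(\Lambda,J_c)$ and
\begin{equation}\label{seriesI}
X=f(x,y)\,\p_x-c^{-1}f(cy,cx)\,\p_y,
\end{equation}
where $f$ involves only the monomials $x^iy^j$ with $i+j\ge2$ and $\lambda^{i-j-1}=c^{2(i+j-1)}=1$. In the second, $S=\diag(\epsilon_1,\epsilon_2)$ with $\epsilon_1,\epsilon_2=\pm1$, and $R=\diag(c_1,c_2)$. Then $X$ involves only those fields $x^{i+1}y^j\p_x$ and $x^iy^{j+1}\p_y$ for which $\epsilon_1^i\epsilon_2^j=1$ and $c_1^ic_2^j=-1$.

In general the normal form is produced by a recursive procedure and not by a closed formula. The next two theorems give closed formulas in the principal two-variable cases. Put
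$$p=xy,\qquad H=x\p_x-y\p_y,\qquad E=x\p_x+y\p_y.$$

\begin{Thm}\label{generic}
Fix $\lambda\ne0$, not a root of unity. A map in $\fG_2$ whose linear part has the eigenvalue $\lambda$ is reversible if and only if it is conjugate to one of the maps
\begin{equation}\label{list}
\Lambda,\qquad \Lambda\exp(p^kH),\qquad \Lambda\exp\big(p^kE+P(p)H\big).
\end{equation}
Here $k\ge1$, and $P(t)$ is any polynomial in $t^{2\kappa}$ of degree less than $k$ with $P(0)=0$, where $\kappa$ is the largest power of $2$ dividing $k$. The only conjugacies between these maps replace $P(t)$ by $P(\zeta t)$ with $\zeta^k=1$. Moreover:
\begin{enumerate}
\item The strongly reversible ones are $\Lambda$ and the maps $\Lambda\exp(p^kH)$.
\item Those with a reverser of infinite order are $\Lambda$ and the maps $\Lambda\exp(p^kH)$ with $k$ even.
\end{enumerate}
\end{Thm}

This corrects the main theorem of \cite{OZ} (Theorem 1.2; we use the numbering of the first arXiv version). That theorem lists two sequences of nonlinear maps, which are conjugate to $\Lambda\exp(p^kH)$ and $\Lambda\exp(p^kE)$, and asserts that all their reversers have finite order.

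\begin{Exa}
The matrix $J_i$ changes the signs of $p$ and $H$ and fixes $E$. Hence it reverses $\Lambda\exp(p^3E+p^2H)$, which by Theorem~\ref{generic} is conjugate to no member of either sequence. The omission occurs in \cite[\S7]{OZ}. There the order of tangency of the induced map of $p$ is identified with an integer attached to the reverser, although it can be any odd multiple of that integer.

Similarly, $J_i\exp(pH)$ reverses $\Lambda\exp(p^2H)$. Its square is $-\exp(2pH)$, so it has infinite order.
\end{Exa}

At roots of unity, no list with finitely many parameters can exist:

\begin{Thm}\label{roots}
Fix a primitive $q$-th root of unity $\lambda$, with $q\ge3$. Consider the resonant maps $\Lambda\exp X$ for which the lowest-degree term of $X$ has the form $p(aH+bE)$. (For $q\ge5$ this just means that $X$ has a nonzero cubic term.) Such a map is reversible if and only if it is conjugate to one given by \eqref{seriesI} with $c\in\{1,i\}$ and
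\begin{equation}\label{fform}
f=x^2y+\sum_{m\ge1}\big(a_mx^{mq+1}+b_my^{mq-1}\big).
\end{equation}
Here the sum contains only terms of degree at least $4$, and only terms of odd degree if $c=i$.

Two of these maps are conjugate if and only if they are conjugate by a matrix $\diag(\mu,\mu^{-1})$. In particular $c$ and all the $a_m^2$, $b_m^2$ are invariants. The strongly reversible ones are those with $c=1$, and every reverser has finite order.
\end{Thm}

Every reversible element of $\cG_1$ has a reverser of finite order in $\cG_1$ \cite{AO}. In view of Theorem~\ref{main}(1), one might expect the same of $\cG_n$. This is false.

\begin{Thm}\label{holo}
For every $n\ge2$ there is a germ that is reversible in $\cG_n$, and strongly reversible in $\fG_n$, but all of whose reversers in $\cG_n$ have infinite order.
\end{Thm}

Several of the methods have a history. Unique normal forms under a filtered unipotent group (Lemma~\ref{reduce}) go back to Belitskii \cite{Be} and Baider \cite{Ba}. To deal with the linear changes of coordinates, we combine these with the minimal vectors of Kempf and Ness \cite{KN} and with Kempf's optimal subgroups \cite{K}. Section~\ref{S:fo} adapts a standard argument about algebraic groups. Passing to the induced map of $p$ follows \cite{OZ}. Theorem~\ref{holo} uses the classical device of a Liouville time change of a linear flow.

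Theorems~\ref{main}, \ref{generic} and \ref{roots} are proved in Section~\ref{S:classes}, and Theorem~\ref{holo} in Section~\ref{S:holo}.

\section{Notation and Preliminaries}

\subsection{Maps and vector fields}
We write $L(F)$ for the linear part of $F$. Let $\fX$ be the Lie algebra of formal vector fields vanishing at $0$. Let $V_d\subset\fX$ consist of the fields homogeneous of degree $d$, and let $X_d\in V_d$ be the term of degree $d$ in $X$. We say that $\Psi$ \emph{fixes} $X$ if $X^\Psi=X$, where $X^\Psi=(D\Psi)^{-1}X\circ\Psi$. We have $(\exp X)^\Psi=\exp(X^\Psi)$ and
\begin{equation}\label{ad}
X^{\exp Y}=X+[Y,X]+\tfrac12[Y,[Y,X]]+\cdots.
\end{equation}

\subsection{Resonant maps}
We use two standard facts; see \cite{Ma} and \cite[\S2]{Ri}. First, $\exp$ is a bijection from the fields with nilpotent linear part onto the maps with unipotent linear part. Second, each $F\in\fG_n$ is uniquely the product of two commuting maps, one conjugate to a diagonal matrix and the other having unipotent linear part.

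Thus each $F$ is conjugate to a resonant map, and for resonant maps
\begin{equation}\label{jordan}
(S\exp X)^\Psi=S'\exp X'\iff S^\Psi=S'\ \text{ and }\ X^\Psi=X'.
\end{equation}
In particular, $\Theta$ reverses $S\exp X$ exactly when $S^\Theta=S^{-1}$ and $X^\Theta=-X$. Applying the Jordan decomposition to the action on jets of vector fields, we also see that $S\exp X$ fixes $Y\in\fX$ exactly when $Y^S=Y$ and $[X,Y]=0$.

\subsection{Jets}
The $d$-jets of elements of $\fG_n$ form a linear algebraic group, which acts algebraically on the $d$-jets of elements of $\fX$.

\begin{Lem}\label{limit}
For each $d$, let $C_d$ be a coset of an algebraic subgroup of the group of $d$-jets, and suppose that truncation maps $C_{d+1}$ into $C_d$. Then some element of $\fG_n$ has its $d$-jet in $C_d$ for every $d$.
\end{Lem}

\begin{proof}
The images in $C_d$ of the $C_m$, $m\ge d$, are cosets of algebraic subgroups. They therefore form a decreasing sequence of nonempty Zariski-closed sets, which stabilises at some $C_d'$. Truncation maps $C'_{d+1}$ onto $C'_d$, so the jets can be chosen successively.
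\end{proof}

\subsection{Self-adjoint groups}\label{sa}
Let $G\subset\GL(n,\C)$ be an algebraic group closed under taking adjoints, and let $K$ be its subgroup of unitary matrices. Let $G^0$ be the identity component, $G'$ the derived group of $G^0$, and $Z$ the identity component of the centre of $G^0$. The following facts are classical (see \cite{Mo,OV}).

The group $G$ is reductive, $G^0=ZG'$, and both $Z$ and $G'$ are self-adjoint. Each $g\in G$ has a polar decomposition $g=e^\xi k$, with $k\in K$ and $\xi\in\Lie G$ Hermitian. Each compact subgroup of $G$ is conjugate under $G^0$ to a subgroup of $K$. Finally, $G'=\Pi\,(K\cap G')$ for each parabolic subgroup $\Pi$ of $G'$.

In a representation of $G$ with a $K$-invariant inner product, Hermitian elements of $\Lie G$ act as Hermitian operators. Hence the orthogonal complement of a $G^0$-invariant subspace is $G^0$-invariant.

We also need the following result. We identify a one-parameter subgroup $t\mapsto t^\xi$ with its generator $\xi$, and give it the length $(\operatorname{tr}\xi^2)^{1/2}$.

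\begin{Thm}[{\cite[Theorem 3.4]{K}}]\label{kempf}
Let $v$ be a vector in a rational representation of $G'$ whose orbit is not closed, and let $O$ be the closed orbit in its closure. Consider the indivisible one-parameter subgroups of $G'$ that drive $v$ into $O$ as $t\to0$. Call one of them \emph{optimal} if it maximises the ratio of the order of contact with $O$ to the length. Then optimal subgroups exist, they all determine the same parabolic subgroup $\Pi$, and they form a single conjugacy class under its unipotent radical $N$.
\end{Thm}

Here $\Pi$ is the product of $N$ and the centraliser of $\xi$ in $G'$, and $\Lie N$ is the sum of the eigenspaces of $\ad\xi$ in $\Lie G'$ with eigenvalues of one fixed sign.

Exactly one optimal $\xi$ is Hermitian. Indeed, $\xi$ is conjugate in $G'$ to a Hermitian matrix, and since $G'=\Pi\,(K\cap G')$ the conjugating element can be taken in $\Pi$, and hence in $N$. Uniqueness holds because conjugation by $N$ preserves the eigenvalues of $\xi$ and the associated flag in $\C^n$, and these determine a Hermitian matrix.

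\section{Reversers of Finite Order}\label{S:fo}

\begin{Pro}\label{finite}
Every reversible $F\in\fG_n$ has a reverser whose order is a power of $2$. It has a reverser of infinite order if and only if some nonzero $Y\in\fX$ is fixed both by $F$ and by a reverser of finite order.
\end{Pro}

\begin{proof}
Let $\Theta$ reverse $F$. After a conjugation, $\Theta=T\exp Y_0$ is resonant, with $T$ diagonal. Since $F$ commutes with $\Theta^2=T^2\exp(2Y_0)$, it follows from \eqref{jordan} that $F$ commutes with $T^2$ and fixes $Y_0$. Hence $T$ reverses $F$.

Let $A$ be the Zariski closure of the group generated by $T^2$. Its elements are diagonal matrices that commute with $F$ and fix $Y_0$, since these are algebraic conditions. Its identity component $A^0$ is a torus of finite index, so $T^r\in A^0$ for some $r\ge1$. A torus is divisible, so $T^r=a^r$ for some $a\in A^0$. Then $R=Ta^{-1}$ reverses $F$, and $R^r=\id$. The odd powers of $R$ also reverse $F$, and one of them has order a power of $2$.

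If $\Theta$ has infinite order, then $Y_0\ne0$ or $A^0$ is nontrivial. In the first case take $Y=Y_0$, and in the second take any nonzero $Y\in\Lie A^0$. Both $F$ and $R$ fix $Y$.

Conversely, suppose that $F$ and a reverser $R$ of order $r$ both fix $Y\ne0$. Then $R\exp(tY)$ reverses $F$. Its $r$-th power is $\exp(rtY)$, which has infinite order for all but countably many $t\in\C$.
\end{proof}

\section{The Normal Form}\label{S:nf}

In this section $S$ is an invertible normal matrix, and $X$, $X'$ denote fields fixed by $S$. We give each $V_d$ the $L^2$ inner product over the unit sphere, which is invariant under unitary matrices. Put
$$G_S=\{g\in\GL(n,\C):S^g=S\text{ or }S^g=S^{-1}\}.$$
The eigenspaces of $S$ are mutually orthogonal, so $G_S$ is self-adjoint. Its identity component commutes with $S$.

\subsection{Frames}

\begin{Def}
A \emph{frame} consists of:
\begin{enumerate}
\item a self-adjoint algebraic subgroup $G$ of $G_S$;
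\item a sequence of $G$-invariant subspaces $M_1,M_2,\dots$ of $\fX$, called \emph{blocks}, such that $V_1,V_2,\dots$ are the direct sums of successive runs of blocks;
\item a $G$-invariant Lie algebra $\fn$ of nilpotent linear fields fixed by $S$, such that $[\fn,M_\nu]\subset\sum_{\mu>\nu}M_\mu$ for all $\nu$.
\end{enumerate}
The \emph{initial frame} has $G=G_S$, $M_d=V_d$ and $\fn=0$.
\end{Def}

Fix a frame. We use the notation of \S\ref{sa} for $G$, and write $X_{(\nu)}$ for the component of $X$ in $M_\nu$. The first nonzero component of a field is its \emph{leading} component. Put
$$\fu=\{Y\in\fX:Y^S=Y,\ Y_1\in\fn\},\qquad U=\exp\fu.$$
Thus $U$ is the group of maps that commute with $S$ and have linear part in $\exp\fn$. It is normalised by $G$. The group $G\cap U$ is unipotent and normal in $G$, hence trivial, so the projection $GU\to G$ is a homomorphism.

Bracketing with an element of $\fu$ moves each block into later ones. By \eqref{ad}, therefore, for $Y\in\fu$,
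\begin{equation}\label{lead}
X^{\exp Y}-X\ \text{ and }\ [Y,X]\ \text{ have the same leading component,}
\end{equation}
or both vanish. For the same reason, the space
$$B_\nu(X)=\big\{[Y,X]_{(\nu)}:\ Y\in\fu,\ [Y,X]_{(\mu)}=0\text{ for all }\mu<\nu\big\}$$
depends only on the components $X_{(\mu)}$ with $\mu<\nu$.

\subsection{Reduced fields}
We say that $X$ is \emph{reduced up to $\nu$} if $X_{(\mu)}\perp B_\mu(X)$ for all $\mu\le\nu$, and \emph{reduced} if this holds for all $\mu$. Both properties are preserved by $X\mapsto\pm X^k$, for $k\in K$.

\begin{Lem}\label{reduce}
If two fields in the same $U$-orbit are reduced up to $\nu$, then their first $\nu$ components agree. Each $U$-orbit contains exactly one reduced field.
\end{Lem}

\begin{proof}
Suppose that the two fields $X$ and $X'$ first differ in the block $M_\mu$, with $\mu\le\nu$. By \eqref{lead}, the difference $X'_{(\mu)}-X_{(\mu)}$ lies in $B_\mu(X)=B_\mu(X')$. It is also orthogonal to this space, a contradiction.

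For existence, \eqref{lead} allows us to subtract from $X_{(\nu)}$ its projection on $B_\nu(X)$ without changing the earlier components. Doing so for $\nu=1,2,\dots$, we obtain a sequence in the orbit of $X$ whose components eventually stabilise, to those of a reduced field $X'$. For each $d$, the $d$-jets of elements of $U$ that take the $d$-jet of $X$ to that of $X'$ thus form a nonempty coset of an algebraic group. By Lemma~\ref{limit}, $X'$ lies in the orbit.
\end{proof}

\begin{Lem}\label{linear}
Suppose that $X$ is reduced up to $\nu$, and that $G^0$ fixes $X_{(\mu)}$ for all $\mu<\nu$. Then the same is true of $\pm X^g$, for each $g\in G$. Consequently, if $u\in U$ and $X'=\pm X^{gu}$ is reduced up to $\nu$, then $X'_{(\mu)}=\pm (X_{(\mu)})^g$ for all $\mu\le\nu$.
\end{Lem}

\begin{proof}
Since $G=G^0K$, we may assume that $g\in G^0$. For $\mu\le\nu$ we have $B_\mu(X)^g=B_\mu(X^g)=B_\mu(X)$, because $g$ fixes the earlier components. So $B_\mu(X)$ is $G^0$-invariant, and hence so is its orthogonal complement in $M_\mu$. This proves the first assertion, and the second follows from Lemma~\ref{reduce}.
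\end{proof}

The \emph{index} of a reduced field $X$ is the least $\nu$ for which $G^0$ does not fix $X_{(\nu)}$. It is $\infty$ if $G^0$ fixes $X$. By Lemma~\ref{linear}, reduced fields $X$ and $X'=\pm X^{gu}$ have the same index, and if this index is $\infty$ then $X'=\pm X^g$.

\subsection{Refining a frame}
Let $w\in M_\nu$ be a vector not fixed by $G^0$. Write $w=\sum w_\chi$ as a sum of nonzero weight vectors of the torus $Z$, with distinct weights. Let $\hat w=\prod w_\chi$ be their product in the symmetric algebra of $M_\nu$. The group $Z$ acts on $\hat w$ by scalars, and $\widehat{w^g}=\hat w^g$ for $g\in G$.

We define when $w$ is \emph{adjusted}, and attach to an adjusted $w$ two subgroups $G_1$, $N$ of $G$ and a \emph{refined frame}. There are three cases.

\medskip
$1^\circ$: \emph{$G'$ fixes $w$.} As $w$ moves in its $Z$-orbit, the point $(\log\|w_\chi\|)_\chi$ runs through a real affine subspace. Call $w$ adjusted if this point is the one nearest to the origin. Put $G_1=\{g\in G:w^g=\pm w\}$.

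\medskip
$2^\circ$: \emph{$G'$ does not fix $w$, and the $G'$-orbit of $\hat w$ is closed.} Call $w$ adjusted if $\hat w$ has least norm in this orbit. Let $G_1$ be the stabiliser in $G$ of the line $\C\hat w$.

\medskip
In these two cases $N$ is trivial, and the refined frame consists of $G_1$, the same blocks and the same $\fn$.

\medskip
$3^\circ$: \emph{The $G'$-orbit of $\hat w$ is not closed.} Every such $w$ is called adjusted. Apply Theorem~\ref{kempf} to $\hat w$, obtaining $\Pi$, $N$ and the Hermitian optimal generator $\xi$. Let $G_1$ be the centraliser of $\xi$ in $G$. Split each block into the eigenspaces of $\ad\xi$, and order these monotonically so that $\Lie N$ moves each into later ones. The refined frame consists of $G_1$, these smaller blocks, and $\fn+\Lie N$.

\medskip
In every case $w$ can be adjusted by an element of $G^0$. The three cases are preserved by $w\mapsto\pm w^g$ for $g\in G$, and adjustedness is preserved when $g\in K$.

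\begin{Lem}\label{refine}
The refined frame is a frame, with $U$ replaced by $U_1=NU$, and $\dim G_1<\dim G$. Suppose that $w$ and $w'=\pm w^g$ are both adjusted, where $g\in G$. Then $g=hk$, where $h\in G_1N$, and $k\in K$ carries the refined frame of $w$ to that of $w'$. If $w'=w$, then $k\in G_1$.
\end{Lem}

\begin{proof}
In cases $1^\circ$ and $2^\circ$, write $g=e^\eta k$ with $\eta$ Hermitian, and $\eta=\eta_Z+\eta'$ with Hermitian $\eta_Z\in\Lie Z$ and $\eta'\in\Lie G'$. Then $w^{e^\eta}=\pm(w')^{k^{-1}}$ is adjusted. We claim that $e^\eta\in G_1$.

In case $1^\circ$, $e^\eta$ multiplies each $w_\chi$ by a positive number. These numbers are all $1$, because the nearest point of an affine subspace is unique.

In case $2^\circ$, the function $t\mapsto\|\hat w^{e^{t\eta'}}\|^2$ is a positive combination of real exponentials, and attains its minimum at both $t=0$ and $t=1$. It is therefore constant, and $e^{\eta'}$ fixes $\hat w$. Since $e^{\eta_Z}$ acts on $\hat w$ by a scalar, the claim follows.

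Thus $k$ takes $w$ to $\pm w'$ in case $1^\circ$, and $\C\hat w$ to $\C\hat w'$ in case $2^\circ$. So $g=hk$ with $h=e^\eta$ is the required factorization. Taking $w'=w$, we see that both polar factors of an element of $G_1$ lie in $G_1$, so $G_1$ is self-adjoint.

In case $1^\circ$ the dimension drops because $G^0$ does not fix $w$. In case $2^\circ$, suppose that $G'$ preserved $\C\hat w$. By unique factorization and connectedness it would preserve each line $\C w_\chi$. Having no nontrivial characters, it would then fix $w$. So the dimension drops here too.

In case $3^\circ$, the group $G_1$ is self-adjoint because $\xi$ is Hermitian. It has smaller dimension because $\xi$ is a nonzero element of the semisimple algebra $\Lie G'$. It preserves $\Lie N$ and the new blocks. The group $N\subset G^0$ commutes with $S$ and normalises $\fn$, so $N\exp\fn$ is a unipotent group. Hence we have a frame.

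Since $G=Z\Pi K$, we may write $g=hk$ with $h\in Z\Pi\subset G_1N$ and $k\in K$. Conjugation by $g$ normalises $G'$ and preserves lengths, so it carries the optimal class for $\hat w$ to that for $\hat w'$. Conjugation by $h$ preserves the former class. Hence $\xi^k$ is optimal for $\hat w'$. Being Hermitian, it is the generator used to refine the frame at $w'$. If $w'=w$, this says that $k$ centralises $\xi$.
\end{proof}

\subsection{The procedure}
Given a map in $\fG_n$, conjugate it to a resonant map $S\exp X$ with $S$ normal. Start with the initial frame, and repeat the following round.
\begin{enumerate}
\item[(a)] Replace $X$ by the reduced field in its $U$-orbit. If its index $\nu$ is infinite, stop.
\item[(b)] Otherwise conjugate $X$ by an element of $G^0$ so that $w=X_{(\nu)}$ is adjusted, and pass to the refined frame of $w$.
\end{enumerate}
Since $\dim G$ decreases, the procedure stops after at most $n^2$ refinements.

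\begin{Def}
A \emph{normal form} is a map $S\exp X$ at which the procedure stops. The frame in use at that moment is its \emph{final frame}.
\end{Def}

Every map is thus conjugate to a normal form. The procedure is compatible with unitary changes of coordinates, so a unitary conjugate of a normal form is again a normal form. A normal form commutes with the group $G^0$ of its final frame.

\begin{Rem}
If $S$ has distinct eigenvalues, then $G'$ is trivial and only case $1^\circ$ occurs. Apart from at most $n$ rescalings of the coordinates, the normalisation is then simply this: for each $S$-invariant field $Y$ of order at least $2$, the lowest-degree term of $[Y,X]$ is orthogonal to the term of $X$ of the same degree.
\end{Rem}

\begin{Pro}\label{unique}
(1) Conjugate normal forms are conjugate by a unitary matrix.

(2) Let $G$ and $U$ belong to the final frame of a normal form $F$. Then each reverser of $F$ has the form $gu$ with $g\in G$ and $u\in U$, and $g$ also reverses $F$.
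\end{Pro}

\begin{proof}
(1) Consider two runs of the procedure that start from conjugate maps. Similar normal matrices are unitarily similar, so we may assume that both use the same $S$. Let $\Psi$ conjugate the current map $S\exp X$ of the first run to the current map $S\exp X'$ of the second, and update $\Psi$ as the runs proceed. Let $G$ and $U$ refer to the first run. We claim that in every round
\begin{equation}\label{claim}
\Psi=guk,\qquad g\in G,\quad u\in U,
\end{equation}
where $k\in G_S$ is unitary and carries the first frame to the second.

At the outset this holds with $k=\id$, by \eqref{jordan}. Reducing and adjusting multiply $\Psi$ on the left by elements of $GU$ and on the right by elements of $k^{-1}GUk$, so they preserve \eqref{claim}.

Apply Lemma~\ref{linear} to $X$ and $(X')^{k^{-1}}$. It shows that the two runs have the same index. If this is finite, it also shows that their adjusted components satisfy $(w')^{k^{-1}}=w^g$. Write $g=hk_1$ as in Lemma~\ref{refine}. Then
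$$\Psi=h\,(k_1uk_1^{-1})\,k_1k\in G_1U_1\,k_1k,$$
which is \eqref{claim} for the refined frames.

The runs therefore stop together, and then $X'=X^{gk}$ by Lemma~\ref{linear}. Also $S^{gk}=S^\Psi=S$. Write $g=g_0k_0$ with $g_0\in G^0$ and $k_0\in K$. Since $g_0$ commutes with the first normal form, the unitary matrix $k_0k$ conjugates it to the second.

(2) Argue in the same way with a single run and a reverser $\Psi$, so that $S^\Psi=S^{-1}$ and $X^\Psi=-X$. Initially $\Psi\in G_SU$. At each refinement $w=-w^g$, so $k_1\in G_1$ by the last assertion of Lemma~\ref{refine}. Thus $\Psi\in GU$ throughout. At the end, $\Psi=gu$ gives $S^g=S^{-1}$, and $X^g=-X$ by Lemma~\ref{linear}.
\end{proof}

\section{Conjugacy Classes of Reversibles}\label{S:classes}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}]
Uniqueness is Proposition~\ref{unique}(1), and statement (1) is contained in Proposition~\ref{finite}.

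Let $F=S\exp X$ be a normal form with a reverser $\Theta$ of finite order. Write $\Theta=gu$ as in Proposition~\ref{unique}(2). Since $GU\to G$ is a homomorphism, the order of the reverser $g$ divides that of $\Theta$. Some $h\in G^0$ conjugates $g$ to a unitary matrix $R$. As $h$ commutes with $F$, this $R$ reverses $F$. This proves (2).

By (1) we may suppose that the order of $R$ is a power of $2$. For $\lambda\ne\pm1$, the matrix $R$ interchanges the eigenspaces of $S$ for $\lambda$ and $\lambda^{-1}$. Choose an orthonormal basis of the first consisting of eigenvectors of $R^2$. If $e$ is one of them and $R^2e=c^2e$, then $(S,R)$ is given by $(\Lambda,J_c)$ in the orthonormal pair $e,\ c^{-1}Re$. On the eigenspaces of $S$ for $\pm1$, we diagonalize $R$. Thus a unitary conjugation makes $(S,R)$ standard. Conversely, if $(S,R)$ is standard and $X^R=-X$, then $R$ reverses $S\exp X$.

For (3), in view of Proposition~\ref{finite}, suppose that $F$ and a reverser $\Theta=gu$ of finite order both fix $Y\ne0$. Since $u$ does not change leading components, $g$ fixes the leading component of $Y$. Hence the average $\bar Y$ of $Y$ over the powers of $g$ is nonzero. It is fixed by $g$, and also by $F$, because $g$ reverses $F$. Then $\bar Y^h$ is fixed by $F$ and by $R=g^h$.
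\end{proof}

\subsection{Eigenvalues that are not roots of unity}

\begin{proof}[Proof of Theorem~\ref{generic}]
The fields fixed by $\Lambda$ are those of the form $a(p)H+b(p)E$. The maps commuting with $\Lambda$ are those of the form $\Psi=(x\phi(p),y\psi(p))$. Put $\chi(t)=t\phi(t)\psi(t)$ and $f=\frac12\log(\phi/\psi)$. Then $\chi\in\fG_1$ and $f\in\C[[t]]$ can be prescribed arbitrarily. If $X=aH+bE$ and $X^\Psi=\tilde aH+\tilde bE$, then applying these fields to $p$ and to $\frac12\log(x/y)$ gives
\begin{equation}\label{transf}
t\,\tilde b\,\chi'=\chi\cdot(b\circ\chi),\qquad \tilde a=a\circ\chi-2t\,\tilde b\,f'.
\end{equation}

By Theorem~\ref{main}, a reversible map is conjugate to some $\Lambda\exp X$ with $a(0)=b(0)=0$ and $X^{J_c}=-X$. With $\omega=c^2$, whose order is a power of $2$, the last condition reads
\begin{equation}\label{parity}
a(\omega t)=a(t),\qquad b(\omega t)=-b(t).
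\end{equation}

\medskip
$1^\circ$: $b=0$. Then either $a=0$, or we can choose $\chi$ so that $a\circ\chi=t^k$. These maps are reversed by $J_1$.

\medskip
$2^\circ$: $b$ has finite order $k$. Then $\omega^k=-1$, so $\omega$ has order $2\kappa$. Hence $a\in\C[[t^{2\kappa}]]$ and $1/b\in t^{-k}\C[[t^{2\kappa}]]$. Since $2\kappa$ does not divide $k$, the form $dt/(tb)$ has no residue, and it has a primitive in $t^{-k}\C[[t^{2\kappa}]]$. Write this primitive as $-1/(k\rho^k)$, where $\rho\in\fG_1\cap t\,\C[[t^{2\kappa}]]$, and let $\chi$ be the inverse of $\rho$ in $\fG_1$. Then $\tilde b=t^k$ and $a\circ\chi\in\C[[t^{2\kappa}]]$.

By \eqref{transf}, we can choose $f$ so as to remove from $\tilde a$ all terms of degree greater than $k$. There is no term of degree $k$. This gives the third map in \eqref{list}. Conversely, that map satisfies \eqref{parity} when $\omega$ has order $2\kappa$, so it is reversible.

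\medskip
A conjugacy between maps in \eqref{list} commutes with $\Lambda$, by \eqref{jordan}. By \eqref{transf}, the order of $b$ is an invariant, and so is the order of $a$ when $b=0$. If $b=\tilde b=t^k$, then \eqref{transf} says that $\chi^{-k}-t^{-k}$ is constant. Thus $\chi=\zeta t+O(t^{k+1})$ with $\zeta^k=1$, and $\tilde a(t)=a(\zeta t)+O(t^{k+1})$. Each such $\zeta$ is realised by a diagonal matrix. This proves the assertion about conjugacies.

A strongly reversible map is conjugate to one satisfying \eqref{parity} with $\omega=1$, by Theorem~\ref{main}(2). Then $b=0$, which proves (1).

For (2) we use Proposition~\ref{finite}. The map $\Lambda$ and its reverser $J_1$ both fix $E$. For the other maps we use
$$[\alpha H+\beta E,\ aH+bE]=2p(\beta a'-b\alpha')H+2p(\beta b'-b\beta')E,$$
where $\alpha$, $\beta$ are series in $p$. If $\Theta$ is a reverser, then $J_1\Theta$ commutes with $\Lambda$, so $H^\Theta=-H$ and $p\circ\Theta$ is a series in $p$.

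When $b=t^k$, the fields fixed by $\Lambda\exp X$ are the constant linear combinations of $X$ and $H$. Every reverser changes their sign, so all reversers have finite order.

When $X=p^kH$, the fixed fields are the $\alpha(p)H$. A reverser satisfies $p\circ\Theta=\omega p$ with $\omega^k=1$, and takes $\alpha(p)H$ to $-\alpha(\omega p)H$. If $k$ is odd, then $-1$ is not a power of $\omega$, so no nonzero such field is fixed. If $k$ is even, then $J_i$ is a reverser that fixes $pH$.
\end{proof}

\subsection{Roots of unity}
Let $\lambda$ be as in Theorem~\ref{roots}. Let $(W,R)$ be either $(H,J_1)$ or $(E,J_i)$, so that $(pW)^R=-pW$. Let $Q_d\subset V_d$ be spanned by the monomial fields whose coefficient is divisible by $p$. Let $Q'_d$ be spanned by the remaining ones, whose coefficient is $x^d$ or $y^d$.

Among the fields fixed by $\Lambda$, let $V_d^+$ consist of those in $V_d$ that $R$ fixes, and let $Q_d^-$ consist of those in $Q_d$ whose sign $R$ changes. For $Y\in V_d$, let $TY$ be the component of $[pW,Y]$ in $Q_{d+2}$.

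\begin{Lem}\label{T}
For $d\ge2$, the map $T:V_d^+\to Q_{d+2}^-$ is bijective.
\end{Lem}

\begin{proof}
The space $V_d$ is the direct sum of the spaces $V_{ij}$, with $i,j\ge-1$ and $i+j=d-1$, consisting of the fields
$$Y=x^iy^j(\alpha x\p_x+\beta y\p_y),$$
where $\beta=0$ if $i=-1$ and $\alpha=0$ if $j=-1$. We have
$$[pW,Y]=s\,pY-(\alpha+\beta)\,p\,x^iy^jW,$$
where $s=i-j$ if $W=H$, and $s=i+j$ if $W=E$. Thus $p^{-1}T$ maps $V_{ij}$ to itself, with the following determinant:
$$
\begin{array}{c|ccc}
 & i,j\ge0 & i=-1 & j=-1\\ \hline
W=H & (i-j)^2 & -(j+2) & i+2\\
W=E & (i+j)(i+j-2) & j-2 & i-2
\end{array}
$$
Only the $V_{ij}$ with $\lambda^{i-j}=1$ are relevant. When $W=E$ we have $R^2=-\id$, so only those with $i+j$ even are relevant. Now $R$ interchanges $V_{ij}$ and $V_{ji}$, and $T(Y^R)=-(TY)^R$. So the assertion holds on each $V_{ij}+V_{ji}$ for which the determinant is nonzero.

Since $\lambda^2\ne1$, there remain only the $V_{ii}$ when $W=H$, and $V_{11}$ when $W=E$. There the source and target are lines, and
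$$[pH,p^iE]=-2p^{i+1}H,\qquad [pE,pH]=2p^2H.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{roots}]
A reverser has linear part $(x,y)\mapsto(c_1y,c_2x)$, which takes $p(aH+bE)$ to $c_1c_2\,p(-aH+bE)$. So either $c_1c_2=1$ and $b=0$, or $c_1c_2=-1$ and $a=0$. After a diagonal conjugation, $X_3=pW$ and the reverser has linear part $R$, with $(W,R)$ as above. An involution has $c_1c_2=1$, which proves the assertion about strong reversibility.

We use the frame with $\fn=0$, with blocks $Q_1,Q'_1,Q_2,Q'_2,\dots$, and with $G$ the group of diagonal and antidiagonal matrices of determinant $\pm1$. Then $R\in K$, and $G^0$ consists of the matrices $\diag(\mu,\mu^{-1})$.

Replace $X$ by the reduced field in its $U$-orbit. The reduced fields $X^R$ and $-X$ lie in one $U$-orbit, so they are equal. For $d\ge2$, the component of $X$ in $Q_{d+2}$ therefore lies in $Q^-_{d+2}$. By Lemma~\ref{T} it belongs to the corresponding space $B_\nu(X)$, so it vanishes. Thus $X$ is given by \eqref{seriesI} and \eqref{fform}. Conversely, $R$ reverses $\Lambda\exp X$ for every such $X$.

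Next we show that every such $X$ is reduced. By the preceding paragraph, the reduced field $X'=X^{\exp Y}$ in its orbit has the same shape. Suppose that $X'\ne X$, and let $\Delta$ be the lowest-degree term of $X'-X$. Then $\Delta^R=-\Delta$, and by \eqref{ad} $\Delta$ is also the lowest-degree term of $[Y,X]$. This remains true when $Y$ is replaced by its average over the powers of $R$. The lowest-degree term $Y_d$ of $Y$ then lies in $V_d^+$, with $d\ge2$. By Lemma~\ref{T}, $TY_d\ne0$, so $\Delta=[Y_d,pW]$ has a nonzero component in $Q_{d+2}$. This contradicts the shape of $X$ and $X'$.

Now let $\Psi$ conjugate one listed map $\Lambda\exp X$ to another, $\Lambda\exp X'$. Its linear part $g$ is diagonal and takes $X_3$ to $X_3'$. So the two maps have the same $c$, and $g=\diag(\mu,\mu^{-1})$. If $X$ has infinite index, then $X'=X^g$ by Lemma~\ref{linear}.

Otherwise, the same lemma shows that $X'$ and $X^g$ agree in the first block where $G^0$ does not fix $X$. Each coefficient $a_m$ or $b_m$ occurs twice in \eqref{seriesI}, and $g$ multiplies one occurrence by $\mu^{mq}$ and the other by $\mu^{-mq}$. Hence $\mu^{2mq}=1$ for some $m\ge1$, and $g$ is unitary. So $X^g$ is reduced, and $X'=X^g$. The same comparison of coefficients now gives $a'_m=\pm a_m$ and $b_m'=\pm b_m$ for all $m$.

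Finally, suppose that $Y\ne0$ is fixed by $\Lambda\exp X$ and by a reverser. After a diagonal conjugation, $X_3=pW$ and this reverser has linear part $R$. The lowest-degree term of $Y$ then lies in some $V_d^+$ and commutes with $pW$. Lemma~\ref{T} excludes $d\ge2$. It is also impossible that $d=1$, since $V_1^+=\C E$ and $[E,pW]=2pW$. By Proposition~\ref{finite}, all reversers have finite order.
\end{proof}

\section{Reversible Biholomorphic Maps}\label{S:holo}

\subsection{A model field}
Let $\theta>0$ be irrational, and put
$$W=x\p_x-\theta y\p_y,\qquad X_*=xW,\qquad R_\beta(x,y)=(-x,\beta y).$$
The flow of $X_*$ is $\Phi_s(x,y)=\big(x/(1-sx),\ y(1-sx)^\theta\big)$.

\begin{Lem}\label{model}
The maps $\Theta\in\fG_2$ with $X_*^\Theta=-X_*$ are the maps $R_\beta\Phi_s$, with $\beta\ne0$ and $s\in\C$.
\end{Lem}

\begin{proof}
These maps have the stated property. Conversely, the linear part $A$ of such a $\Theta$ satisfies $X_*^A=-X_*$. It preserves the zero set of $X_*$, so $x\circ A=ax$ and $aW^A=-W$ for some $a$. Taking traces gives $a=-1$. So $A$ commutes with $W$, and $A=R_\beta$ for some $\beta$.

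Then $A^{-1}\Theta=\exp Y$, where $Y$ has order at least $2$ and commutes with $X_*$. For $W'=\alpha x\p_x+\alpha' y\p_y$ we have
$$[X_*,x^iy^jW']=x^{i+1}y^j\big((i-\theta j)W'-\alpha W\big).$$
If $W'\ne0$ and $(i,j)\ne(0,0)$, this vanishes only when $W'$ is a multiple of $W$ and $(i,j)=(1,0)$. Hence $Y$ is a constant multiple of $X_*$.
\end{proof}

\subsection{A time change}
For $v\in\C[[x,y]]$, let $\Phi_v\in\fG_2$ be obtained by substituting $v$ for $s$ in $\Phi_s$. Then $\Phi_v$ converges if and only if $v$ does, and
\begin{equation}\label{flows}
\Phi_u\Phi_v=\Phi_{v+u\circ\Phi_v},\qquad R_\beta^{-1}\Phi_uR_\beta=\Phi_{-u\circ R_\beta}.
\end{equation}
Let $u$ be a formal series with $u(0)=0$ such that $\phi=X_*u$ converges. By the chain rule, the pull-back of $X_*$ under $\Phi_u$ is the holomorphic field $X=X_*/(1+\phi)$. Put $F=\exp X\in\cG_2$.

\begin{Lem}\label{crit}
The germ $F$ has a reverser in $\cG_2$ with linear part $R_\beta$ if and only if $u+u\circ R_\beta$ converges.
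\end{Lem}

\begin{proof}
Write $R=R_\beta$. By Lemma~\ref{model}, the formal reversers of $F$ with linear part $R$ are the maps $\Theta\exp(sX)$, where $\Theta=\Phi_u^{-1}R\Phi_u$. Since $\exp(sX)$ converges, we have only to decide when $\Theta$ does. The function
$$I(z,s)=s+\int_0^s\phi\big(R\Phi_\tau(z)\big)\,d\tau$$
is holomorphic near the origin of $\C^2\times\C$, and $I(0,s)=s$. So there is a unique formal series $v$ with $v(0)=0$ and
$$I(z,v(z))=u(z)+u(Rz).$$
By the implicit function theorem, $v$ converges if and only if $u+u\circ R$ does.

Since $X_*(u\circ R)=-\phi\circ R$, the equation for $v$ can be rewritten as $v-u\circ R\circ\Phi_v=u$. By \eqref{flows}, this gives $\Phi_uR\Phi_v=R\Phi_u$. Thus $\Theta=R\Phi_v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holo}]
Define $j_1=2$ and $j_{k+1}=(j_k^{\,j_k+1})!$. Then $j_{k+1}/j_k$ is an even integer, at least $j_k^{\,j_k}$, and each positive integer divides $j_k$ for all large $k$. Put $\sigma=\sum_k1/j_k$. We have
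$$j_k\sigma=m_k+\delta_k,\qquad m_k\text{ an odd integer},\quad m_k\le j_k,\quad 0<\delta_k\le2j_k^{-j_k}.$$
In particular $\sigma$ is irrational. Take $\theta=2\sigma$ and
$$u=\sum_kj_k^{\,j_k}\,x^{2m_k}y^{j_k}.$$
Then $X_*u=-2x\sum_k\delta_k\,j_k^{\,j_k}x^{2m_k}y^{j_k}$ has bounded coefficients, so it converges. The resulting $F$ is formally conjugate to $\exp X_*$, which is reversed by the involution $R_1$. Moreover,
$$u+u\circ R_\beta=\sum_k(1+\beta^{j_k})\,j_k^{\,j_k}\,x^{2m_k}y^{j_k}.$$

For $\beta=e^{\pi i\sigma}$ we have $|1+\beta^{j_k}|\le\pi\delta_k$, so this series converges. By Lemma~\ref{crit}, $F$ is reversible in $\cG_2$.

If $\beta$ is a root of unity, then $\beta^{j_k}=1$ for large $k$. The series then has the coefficient $2j_k^{\,j_k}$ in a degree at most $3j_k$, so it diverges. By Lemmas~\ref{model} and \ref{crit}, every reverser of $F$ in $\cG_2$ therefore has a linear part of infinite order.

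For $n>2$, take $F\times(-\id)$ on $\C^2\times\C^{n-2}$. It is reversed by $\Theta\times\id$ whenever $\Theta$ reverses $F$. By \eqref{jordan}, each of its reversers commutes with $\id\times(-\id)$. Each therefore preserves $\C^2\times\{0\}$, and restricts there to a reverser of $F$.
\end{proof}

\begin{Rem}
It is stated in \cite[Theorem 10.1]{OZ} that a reversible element of $\cG_2$ having an eigenvalue that is not a root of unity has a reverser of finite order in $\cG_2$. Theorem~\ref{holo} shows that the hypothesis on the eigenvalue cannot be dropped. The argument given there uses the finiteness of the order of every formal reverser. It thus applies to all such germs except those formally conjugate to the maps in Theorem~\ref{generic}(2). We do not know whether the statement holds for these remaining germs.
\end{Rem}

\end{document}
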